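\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\bf A Short Proof of Swap Instability in Schelling Games on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a swap Schelling game, agents of $k$ types occupy all nodes of a graph, and two agents trade places when this gives each of them a larger fraction of neighbors of her own type. Agarwal, Elkind, Gan and Voudouris proved that, for every $k \geq 2$, such a game may have no equilibrium, even on a tree with strategic agents only. We give a short proof of this theorem, with a single construction for all $k$ and no case analysis. It rests on one observation about edges at leaves. The same observation gives a short proof of their companion result that deciding the existence of an equilibrium is NP-complete.
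\end{abstract}

\section{Introduction}
People often prefer neighbors who resemble them, and the model of \citet{S69,S71} shows how even a mild preference of this kind can segregate a city. \citet{CLM18} and \citet{EGISV19} turned this model into games on graphs, in which an agent moves only if she benefits. The first question about such a game is whether there is a placement at which all movement stops.

\citet{AEGV19} answered this question for games in which agents move by swapping positions. Their main theorem (Theorem~3.1 in the arXiv version, to which all our comparisons refer) states that, for any number $k \geq 2$ of types, there may be no such placement, even on a tree. Their proof treats $k=2$ by inspecting a tree with ten nodes. For $k \geq 3$, it uses another family of trees and three lemmas, which sort the placements according to whether every type appears next to the root. Both alternatives split into further cases, and one needs a separate analysis for $k=3$. Agarwal {\em et al.}~then use the ten-node tree as a gadget to show that the existence problem is NP-complete.

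\subsection{Our Contribution}
We prove the non-existence theorem for all $k \geq 2$ at once. We use only one property of equilibria: if an edge at a leaf joins two different types, then no edge disjoint from it joins the same two types. Our tree consists of a root and $k^2-1$ branches of three nodes each. By the pigeonhole principle, every type has a branch to itself. By divisibility, the type at the root also shares a branch with another type. These two facts produce a forbidden pair of edges.

Several ingredients come from \citet{AEGV19}. They also use trees of depth two, and our game for $k=2$ is theirs. The swap behind the above property appears in their Lemma~3.2 and throughout their case analysis, and one case of their Lemma~3.3 uses the fact that the type at the root does not fit into whole branches. The simplification comes from two changes. First, we state the obstruction in terms of edges, so it no longer matters which type is at the leaf or where the second edge lies. Second, we make the types large enough, compared with the branches, that each type must fill a branch. This removes the analysis of types that appear at most once next to the root, which makes up most of the original proof. As a by-product, our game has $3k^2-2$ agents rather than $k^3-2k$, which is fewer for all $k \geq 4$.

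We also reprove the NP-completeness result. As in the original proof, we reduce from {\sc Clique} and equalize degrees with stubborn agents. However, a parity argument and one extra node replace both auxiliary gadgets of that proof, so no game without equilibria has to be embedded.

\subsection{Further Related Work}
A combined treatment of jump and swap games appears in the journal article of \citet{AEGISV21}. Swap equilibria always exist on regular graphs \citep{EFLMPSSS19}, and more generally when the degrees differ by at most one \citep{BBLM20}. For two types, \citet{KBFN21} characterize the equilibria on graphs formed by stars with interconnected centers; their analysis of leaves is closely related to our Lemma~\ref{lem:edges}. They also show that the existence problem remains NP-hard without stubborn agents, a strengthening that we do not reprove. Our proofs use none of these results.

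\section{Preliminaries}
We use the model of \citet{AEGV19}. A {\em $k$-swap game} has $n$ agents, divided into $k \geq 2$ {\em types}, and a connected simple undirected graph on $n$ nodes, the {\em topology}. Each agent is {\em strategic} or {\em stubborn}; a stubborn agent is tied to a node that is specified as part of the game. An {\em assignment} places one agent on each node, with every stubborn agent on her specified node.

The {\em utility} of a strategic agent is the fraction of her neighbors who have her type. An assignment is an {\em equilibrium} if no two strategic agents can both strictly increase their utilities by exchanging positions. Two agents of the same type would merely exchange their utilities, so only swaps between different types matter.

We name types by colors, and give each node the color of its occupant. An edge is {\em red--blue} if it has one red and one blue endpoint. An edge is {\em pendant} if one of its endpoints is a leaf, that is, has degree $1$. Two edges are {\em disjoint} if they have no common endpoint.

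\section{Existence of Equilibria}
We start with the non-existence theorem.

\begin{figure}[t]
\centering
\begin{tikzpicture}[
  v/.style={circle,draw,minimum size=5.5mm,inner sep=0pt,font=\scriptsize},
  rd/.style={v,fill=red!40},
  bl/.style={v,fill=blue!30}]
\node[rd,label=above:{$\alpha$}] (a) at (0,2.2) {R};
\node[rd] (p) at (-3,1.1) {R};
\node[rd] (p1) at (-3.6,0) {R};
\node[bl] (p2) at (-2.4,0) {B};
\node[bl] (q) at (-0.5,1.1) {B};
\node[bl] (q1) at (-1.1,0) {B};
\node[bl] (q2) at (0.1,0) {B};
\node at (1.25,0.6) {$\cdots$};
\node[v] (s) at (3,1.1) {};
\node[v] (s1) at (2.4,0) {};
\node[v] (s2) at (3.6,0) {};
\draw (a)--(p) (p)--(p1) (q)--(q1) (q)--(q2) (a)--(s) (s)--(s1) (s)--(s2);
\draw[line width=2pt] (p)--(p2) (a)--(q);
\end{tikzpicture}
\caption{The last step in the proof of Theorem~\ref{thm:main}. The two thick edges are forbidden by Lemma~\ref{lem:edges}, whichever endpoint of the pendant edge is the blue one.}
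\label{fig:tree}
\end{figure}

\begin{theorem}\label{thm:main}
For each $k \geq 2$, some $k$-swap game on a tree, with strategic agents only, has no equilibrium.
\end{theorem}

\begin{proof}
The tree has a root $\alpha$ with $k^2-1$ children, and each of these has two leaves as children. A {\em branch} is a child of $\alpha$ together with its leaves. Two types have $3k-1$ agents each, and all other types have $3k$ agents each. Thus there are $3k^2-2 = 1+3(k^2-1)$ agents, one per node.

We need the following observation, which holds in every swap game and for any two distinct types, here called red and blue.

\begin{lemma}\label{lem:edges}
If an assignment has two disjoint red--blue edges between strategic agents, and at least one of these edges is pendant, then it is not an equilibrium.
\end{lemma}

\begin{proof}
By symmetry, let the leaf of the pendant edge be blue. Swap its occupant with the red agent of the other edge. As the edges are disjoint, the agents at the other two endpoints stay in place. So the utility of the blue agent rises from $0$ to a positive value, and that of the red agent rises from less than $1$ to $1$.
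\end{proof}

Suppose that our game has an equilibrium. Say that a type {\em fills} a branch if it occupies all of its nodes, and {\em shares} the branch if it occupies some but not all of them. In the latter case, the branch contains a pendant edge that joins this type to another type.

No type shares $k$ branches: two of the resulting $k$ disjoint pendant edges would join it to the same one of the $k-1$ other types, contrary to Lemma~\ref{lem:edges}. But each type has at least $3k-2 > 3(k-1)$ agents outside the root, so it appears in at least $k$ branches. Hence {\em every type fills a branch}.

Call the type at $\alpha$ red. The number of other red agents, $3k-2$ or $3k-1$, is not divisible by $3$, so red shares some branch. This branch contains a pendant edge that joins red to another type, say blue. Blue fills a different branch, and the edge from $\alpha$ to that branch is a red--blue edge disjoint from the first one; see Figure~\ref{fig:tree}. This contradicts Lemma~\ref{lem:edges}.
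\end{proof}

In the examples of Agarwal {\em et al.}~all types have the same size, and the same proof gives this as well. Attach $k$ leaves instead of two to each child of $\alpha$, and take $k^2+k-1$ agents per type, for a total of $1+(k+1)(k^2-1)$. Branches now have $k+1$ nodes. The proof used the sizes only twice, and both steps remain valid: the number $k^2+k-2$ exceeds $(k+1)(k-1)$, and it is not divisible by $k+1 \geq 3$.

We now apply Lemma~\ref{lem:edges} to the decision problem. As in Theorem~3.5 of \citet{AEGV19}, the input may include stubborn agents.

\begin{theorem}\label{thm:hard}
For each $k \geq 2$, the problem of determining if a $k$-swap game has an equilibrium is NP-complete.
\end{theorem}

\begin{proof}
An assignment can be tested by trying all swaps, so the problem is in NP. We reduce from {\sc Clique}, which asks if a graph $H$ has $\lambda$ pairwise adjacent nodes, and is NP-complete \citep{K72}. Let $X$ be the node set of $H$, and let $m=|X|$. We may assume that $3 \leq \lambda < m$ and that $H$ stays connected when any one node is deleted. Indeed, instances with $\lambda=0$ or $\lambda \geq m$ are trivial, and in any other instance we can add two nodes adjacent to all other nodes and increase $\lambda$ by $2$. We build the following game.
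\begin{itemize}
\item Take $H$, attach a new leaf $x'$ to each $x \in X$, and add one more node $z$. These $2m+1$ nodes are called {\em free}. They will be occupied by $2\lambda$ red and $2(m-\lambda)+1$ blue strategic agents.
\item Add a path $P$ occupied by stubborn agents: $\lambda$ red, $m$ blue, and one of each of the other $k-2$ types.
\item Join each $x \in X$ to $m-\deg_H(x) \geq 1$ blue nodes of $P$. Join $z$ to $\lambda$ red and $m+1-\lambda$ blue nodes of $P$.
\end{itemize}
The topology is connected, it can be built in polynomial time, and all nodes of $X \cup \{z\}$ have degree $m+1$.

Suppose that $H$ has a clique $K$ of size $\lambda$. Place the strategic red agents on the nodes of $K$ and their leaves, and the strategic blue agents on the other free nodes. The red agents at these leaves have utility $1$, and those in $K$ have utility $\frac{\lambda}{m+1}$. By swapping with a blue agent, a red agent would get $0$ at a leaf, and at most $\frac{\lambda}{m+1}$ at $z$ or in $X \setminus K$. So this assignment is an equilibrium.

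Conversely, consider an equilibrium. Suppose that some edge $\{x,x'\}$ is red--blue. There are at least three red and three blue strategic agents, so both colors appear on the free nodes other than $x$, $x'$ and $z$. These nodes induce a connected graph, which therefore contains a red--blue edge, contrary to Lemma~\ref{lem:edges}. Hence each $x \in X$ has the same color as its leaf. Since the number $2\lambda$ of strategic red agents is even, $z$ is blue, and the red nodes of $X$ form a set $K$ of size $\lambda$.

Let $x \in K$ have $r$ red neighbors. The nodes $x$ and $z$ are not adjacent, so swapping their occupants would change the utility of the red agent from $\frac{r}{m+1}$ to $\frac{\lambda}{m+1}$, and that of the blue agent from $1-\frac{\lambda}{m+1}$ to $1-\frac{r}{m+1}$. They cannot both gain, so $r \geq \lambda$. The only red neighbor of $x$ outside $K$ is $x'$, so $x$ is adjacent to all $\lambda-1$ other nodes of $K$. Thus $K$ is a clique.
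\end{proof}

\section{Conclusions and Open Problems}
One forbidden pair of edges accounts both for the absence of swap equilibria on trees and for the hardness of deciding whether an equilibrium exists. In our trees, the number of nodes and the degree of the root are quadratic in $k$. We do not know whether trees with $O(k)$ nodes, or trees whose maximum degree is independent of $k$, suffice for Theorem~\ref{thm:main}.

\end{document}
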